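\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\UN{{\rm U}}
\def\ri{{\rm i}}
\def\tr{\mathrm{tr}}
\def\bd{\mathrm{bd}}
\def\fM{\mathfrak{M}}
\def\fH{\mathfrak{H}}
\def\fc{\mathfrak{c}}
\def\fu{\mathfrak{u}}
\def\fb{\mathfrak{b}}
\def\cC{\mathcal{C}}
\def\cT{\mathcal{T}}
\def\eps{\epsilon}

\begin{document}

\begin{center}
{\Large\bf The Horn problem for products of indefinite Hermitian matrices and
the global structure of the spin Ruijsenaars--Sutherland hierarchy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We first determine all possible spectra of the product of two invertible Hermitian
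matrices with prescribed spectra, without any definiteness assumption. The product
may have non-real eigenvalues. We show that their arguments are unconstrained and that,
once certain signs attached to the real eigenvalues are fixed, the logarithms of the
moduli fill a convex polyhedral cone. The cone is cut out by an explicit finite list of
inequalities, selected by a signed version of the Littlewood--Richardson coefficients.
For positive definite matrices this is Klyachko's theorem. The answer for real symmetric
matrices is the same as for Hermitian ones. We then apply the result to Feh\'er's second
Poisson structure on $T^*\UN(n)$. For every signature of the Lax matrix, we find the
generic symplectic leaves of its reduction and the exact range of the action variables
on each of them.
\end{abstract}

{\linespread{0.8}\tableofcontents}

\section{Introduction}

Spin extensions of the Calogero--Moser--Sutherland and Ruijsenaars--Schneider systems
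\cite{GH,KZ} continue to attract attention, both for their Hamiltonian structures
\cite{AH} and for the geometry of the reduced spaces on which they live \cite{CJRX,MZ}.
When such a model comes from a compact group by reduction, the range of its action
variables is typically the solution set of an eigenvalue problem for matrices.

This paper solves the eigenvalue problem that belongs to the spin
Ruijsenaars--Sutherland hierarchy. The hierarchy is the reduction, under simultaneous
conjugation, of the flows
\be
\dot g=\ri L^k g,\qquad \dot L=0,\qquad (g,L)\in\fM:=\UN(n)\times\fH(n),
\label{I1}\ee
where $\fH(n)$ is the space of Hermitian matrices. Feh\'er \cite{F2} showed that these
flows are bi-Hamiltonian. The first bracket is the canonical one of $T^*\UN(n)$. The second
is obtained by continuing the bracket of the Heisenberg double \cite{STS} from positive
definite $L$ to all Hermitian $L$. He computed the reduced brackets for regular $g$, and
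left the global structure of the reduced phase space as an open problem. For positive $L$
the second bracket is covered by Poisson--Lie reduction \cite{F1}. For indefinite $L$ that
description is not available.

We shall see that the eigenvalues of $L^{-1}g^{-1}Lg$ are Casimir functions of the reduced
second bracket, while the Hamiltonians are functions of the eigenvalues of $L$. So one
needs to answer the following question, for $A=L^{-1}$ and $B=g^{-1}Lg$.

\begin{quote}
Given the spectra of two invertible Hermitian matrices $A$ and $B$, what can the spectrum
of $AB$ be?
\end{quote}

The question for $A+B$ is Horn's problem \cite{Ho}, solved by Klyachko \cite{Kl1} and
Knutson and Tao \cite{KT}; see \cite{Fu1} for a survey. If $A$ and $B$ are positive
definite, the logarithms of the eigenvalues of $A$, $B$ and $AB$ obey exactly the Horn
inequalities \cite{Kl2,AMW}. Products of unitary matrices were treated in \cite{AW,Be}.
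When only one factor is positive there are classical estimates, starting with Ostrowski's
\cite{Os}. Sums of pseudo-Hermitian matrices, with all eigenvalues of one sign type above
those of the other, were studied in \cite{Fo,Pa}. As far as we know, the question above has
not been answered for two indefinite factors. In that case the spectrum of $AB$ need not be
real, and there is no min--max principle for it.

The answer has the following shape. Each real eigenvalue of $AB$ carries two signs, those
of the forms $A^{-1}$ and $B$ on its eigenvector. These signs, together with the number of
non-real pairs, make up a word $\tau$. Let $a$, $b$, $c$ be the logarithms of the moduli
of the eigenvalues of $A$, $B$, $AB$, a conjugate pair being counted as one entry of $c$.
\emph{For each $\tau$, the only restrictions are the determinant identity and the
inequalities}
\be
\sum_{K}c\ \le\ \sum_{I}a+\sum_{J}b\qquad\hbox{whenever}\quad \mu_\tau(I,J,K)\ne0,
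\label{I2}\ee
\emph{where $\mu_\tau(I,J,K)$ is the explicit integer (\ref{mu}).} This is our main result,
Theorem 4.3. In the positive definite case $\mu_\tau$ is a Littlewood--Richardson
coefficient.

The proof has three steps. A scaling argument replaces the problem by a linear one, which
involves indefinite unitary groups. This is a counterpart of the linearization in
\cite{Kl2,AMW}, but it uses no Poisson geometry. Next, the linear problem is turned into a
stability problem for a quiver with relations. Quivers were applied to Horn's problem in
\cite{CBG}. We use the chains of Kraft and Procesi \cite{KP}, and the way we split them into
even and odd parts is a finite-dimensional form of the hyperk\"ahler rotation behind
\cite{Na,Ve}. Finally, stability is decided by intersection theory, with a uniqueness
argument that goes back to Belkale \cite{Be}.

The text is organized as follows. Section 2 collects elementary facts on Hermitian pairs.
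Section 3 contains the first two steps of the proof. Section 4 contains the third step, the
main theorem and its consequences. In Section 5 we return to the hierarchy (\ref{I1}) and
describe its generic symplectic leaves in Theorem 5.2. Section 6 lists what remains open.

\section{The rudiments of Hermitian pairs}

By a \emph{pair} we mean two invertible Hermitian $n\times n$ matrices $(A,B)$. It is
\emph{reducible} if $A$ and $B$ have a common invariant subspace other than $0$ and $\C^n$.
We write $[r]=\{1,\dots,r\}$.

If $ABv=\gamma v$ and $ABv'=\gamma'v'$, then
\be
v'^\dagger Bv=\gamma\,v'^\dagger A^{-1}v,\qquad (\gamma-\bar\gamma')\,v'^\dagger Bv=0.
\ee
The spectrum of $AB$ is stable under complex conjugation. Suppose that it is simple. Then
$\C^n$ splits, orthogonally for both forms $A^{-1}$ and $B$, into the eigenlines of the real
eigenvalues and the planes belonging to the conjugate pairs. On each plane both forms have
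signature $(1,1)$. On the line of a real eigenvalue $\gamma$ they have definite signs
\be
\eps=\mathrm{sgn}(v^\dagger A^{-1}v),\qquad \delta=\mathrm{sgn}(v^\dagger Bv),\qquad
\eps\delta\gamma>0.
\label{signs}\ee
This is the sign characteristic of \cite{GLR}. Normalizing the eigenvectors shows that the
pairs with a given simple spectrum of $AB$ and given signs form one orbit of
$\mathrm{GL}(n,\C)$, acting on $(A^{-1},B)$ by congruence.

\head{Definition 2.1.}
A \emph{marking} of a multiset $\gamma$ of $n$ non-zero complex numbers is a splitting of
it into a list of $l$ items. The $k$-th item is either a real number $\gamma_k$ together
with signs $\eps_k,\delta_k=\pm1$ such that $\eps_k\delta_k\gamma_k>0$, or two numbers
$\gamma_k,\bar\gamma_k$, in which case we put $\eps_k=\delta_k=0$. We allow
$\gamma_k=\bar\gamma_k$. Set $c_k=\log|\gamma_k|$ in the first case and
$c_k=2\log|\gamma_k|$ in the second, and put
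\be
\omega_{jk}=\tfrac12(\eps_j\eps_k+\delta_j\delta_k)\in\{0,\pm1\}.
\ee
We require that
\be
c_j\ge c_k\qquad\hbox{whenever } j<k \hbox{ and }\omega_{jk}\ne0.
\label{ord}\ee
The word $\tau=((\eps_1,\delta_1),\dots,(\eps_l,\delta_l))$ is the \emph{type} of the marking.

\medskip
Condition (\ref{ord}) says that the positive items are listed by non-increasing modulus,
and so are the negative ones. The order of the items plays no other role below. We denote by
$m$ the number of letters $(0,0)$, and by $\theta\in[0,\pi]^m$ the list of the
corresponding numbers $|\arg\gamma_k|$. A simple spectrum of $AB$ has a \emph{natural
marking}, given by (\ref{signs}).

Fix a type $\tau$. For $K\subset[l]$ and $\eps,\delta=\pm$, put
\be
K_A^\eps=\{k\in K\mid \eps_k\ne-\eps\},\qquad K_B^\delta=\{k\in K\mid\delta_k\ne-\delta\},
\qquad p^\eps=|[l]_A^\eps|,\quad q^\delta=|[l]_B^\delta|.
\ee
If $\tau$ is the natural type of $(A,B)$, then $A$ has signature $(p^+,p^-)$ and $B$ has
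signature $(q^+,q^-)$. For matrices with these signatures we write the eigenvalues as
$\eps\exp(a_i^\eps)$ and $\delta\exp(b_j^\delta)$, where
\be
a_1^\eps\ge\dots\ge a^\eps_{p^\eps},\qquad b_1^\delta\ge\dots\ge b^\delta_{q^\delta}.
\label{ord2}\ee
We call $\xi=(a,b,c)$ the \emph{data}. Taking determinants shows that the data of a pair lie in
\be
\cT_\tau=\Big\{(a,b,c)\in\R^n\times\R^n\times\R^l\ \Big|\ \sum a+\sum b=\sum c\Big\}.
\ee

A \emph{triple} $(I,J,K)$ consists of subsets $K\subset[l]$, $I^\eps\subset[p^\eps]$ and
$J^\delta\subset[q^\delta]$, for $\eps,\delta=\pm$, such that $|I^\eps|=|K_A^\eps|$ and
$|J^\delta|=|K_B^\delta|$. It is \emph{proper} if $K\ne\emptyset,[l]$. Put
\be
\Delta_{IJK}(\xi)=\sum_{k\in K}c_k-\sum_{\eps}\sum_{i\in I^\eps}a_i^\eps
-\sum_{\delta}\sum_{j\in J^\delta}b_j^\delta.
\label{Delta}\ee
We call $\xi\in\cT_\tau$ \emph{generic} if (\ref{ord}) and (\ref{ord2}) hold strictly, all
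$c_k$ are distinct, and $\Delta_{IJK}(\xi)\ne0$ for every proper triple. The connected
components of the generic set are open convex rational cones, called \emph{chambers}.

If a pair is reducible and $AB$ has simple spectrum, then the determinants on an invariant
subspace give $\Delta_{IJK}=0$ for a proper triple. So pairs with generic data are
irreducible.

\head{Lemma 2.2.}
\emph{Let $(A,B)$ be irreducible, and let $A$, $B$ and $AB$ have simple spectra. Then the
map that sends a pair to $(\xi,\theta)\in\cT_\tau\times(0,\pi)^m$ is a submersion at $(A,B)$.}

\begin{proof}
The spectra of $A$ and $B$ can be varied freely. So it suffices to fix $A$, vary $B$ by
$[X,B]$ with $X\in\fu(n)$, and show that the real functions $\tr(AB)^j$, $1\le j<n$, have
independent differentials. A dependence gives a real polynomial $f\ne0$ of degree less than
$n$, with $f(0)=0$, such that
\[
0=\sum_jf_j\,\tr\big((AB)^{j-1}A[X,B]\big)=\tr\big(X(f(BA)-f(AB))\big)\quad\hbox{for all }X.
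\]
Then $f(AB)=f(BA)$, and this matrix is Hermitian and commutes with $A$ and $B$. Hence it is
scalar. This is impossible, because $AB$ has $n$ distinct eigenvalues.
\end{proof}

Let $\Sigma(\xi,\theta)$ be the set of pairs with simple spectrum of $AB$, natural type
$\tau$, data $\xi$ and angles $\theta$. For a chamber $\fc$, let $\Sigma(\fc)$ be the union
of these sets over $\fc\times(0,\pi)^m$.

\head{Proposition 2.3.}
\emph{The map $\Sigma(\fc)\to\fc\times(0,\pi)^m$ is a trivial fibre bundle with compact,
possibly empty, fibre. Pairs with generic data are dense among all pairs, and every type
occurs for some of them.}

\begin{proof}
The signs (\ref{signs}) are locally constant as long as the spectrum of $AB$ stays simple.
So $\Sigma(\fc)$ is open in the space of pairs, and the map is proper. It is a submersion by
Lemma 2.2. Ehresmann's theorem applies, and the base is contractible. The pairs that satisfy
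the hypotheses of Lemma 2.2 are dense, and the data map is open on them. This gives the
density claim. Finally, every type is realized by a direct sum of pairs of sizes one and
two, which can then be perturbed.
\end{proof}

\section{Linearization and a stability problem}

In this section $\tau$ is fixed and $\xi$ is generic. Let $e_1,\dots,e_l$ be the standard
basis of $\C^l$. The \emph{blocks} of $\C^l$ are the four subspaces $V_{\eps\delta}$ spanned
by the $e_k$ with $(\eps_k,\delta_k)=(\eps,\delta)$, and the $m$ lines $\C e_k$ with
$\eps_k=0$. Let $V_A^\eps$ and $V_B^\delta$ be spanned by the $e_k$ with $k\in[l]_A^\eps$ and
$k\in[l]_B^\delta$, respectively. For $\sigma=\pm$ let
$V_\sigma=V_{+,\sigma}\oplus V_{-,-\sigma}$. For an operator on a sum of blocks, $\bd$
denotes its block diagonal part, extended by zero to $\C^l$.

A \emph{graded space} is a Hermitian space with a Hermitian involution $\Gamma$. An operator
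$W$ on it has \emph{signed spectrum} $(w_k,\eps_k)$ if it has a $\Gamma$-orthogonal basis of
eigenvectors $v_k$, with real eigenvalues $w_k$ and $v_k^\dagger\Gamma v_k=\eps_k$. Then the
even part of $W$ is Hermitian and its odd part is anti-Hermitian. We grade $V_\sigma$ by
$\Gamma e_k=\eps_ke_k$.

Let $\Lambda(\xi)$ be the set of tuples $(X^\pm,Y^\pm,W_\pm)$ with the following properties.
The operators $X^\eps$ on $V_A^\eps$ and $Y^\delta$ on $V_B^\delta$ are Hermitian, with
spectra $a^\eps$ and $b^\delta$. The operator $W_\sigma$ on $V_\sigma$ has signed spectrum
$(c_k,\eps_k)$, where $k$ runs over the indices with $\eps_k\delta_k=\sigma$. Moreover,
\be
\sum_\eps\bd X^\eps+\sum_\delta\bd Y^\delta
=\sum_\sigma\bd W_\sigma+\sum_{k:\,\eps_k=0}c_k\,e_ke_k^\dagger .
\label{lin}\ee
This is our \emph{linear problem}. The set $\Lambda(\xi)$ is compact. Indeed, (\ref{lin})
bounds the even part of $W_\sigma$, and then $\tr W_\sigma^2\ge0$ bounds its odd part.

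To compare the two problems, write $\C^n=V_+\oplus V_-\oplus\bigoplus_{k:\,\eps_k=0}\C^2$.
For $\psi\in(0,\pi)^m$, define Hermitian involutions $S$ and $T=T_\psi$ as follows. On
$V_{\eps\delta}$ put $S=\eps$ and $T=\delta$. On the $k$-th plane put
\be
S=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
T=\begin{pmatrix}\cos\psi_k&\sin\psi_k\\ \sin\psi_k&-\cos\psi_k\end{pmatrix}.
\label{ST}\ee
Thus $ST$ equals $\sigma$ on $V_\sigma$ and has eigenvalues $e^{\pm\ri\psi_k}$ on the $k$-th
plane. We identify the eigenspaces of $S$ and $T$ with $V_A^\eps$ and $V_B^\delta$, by
matching $e_k$ with a unit eigenvector in the $k$-th plane, chosen continuously in $\psi$.
Then Hermitian operators $X^\eps$ and $Y^\delta$ with arbitrary spectra define
$X=X^+\oplus X^-$ and $Y=Y^+\oplus Y^-$, which commute with $S$ and $T$, respectively. Let
$Z=Z_+\oplus Z_-$, where $Z_\sigma$ is an odd anti-Hermitian operator on $V_\sigma$, and
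extend $Z$ by zero. We obtain the pair
\be
\Psi(\psi,X,Y,Z)=\big(Se^X,\ e^{-Z/2}Te^Ye^{Z/2}\big),
\ee
whose product is
\be
AB=ST\,e^{TXT}e^{Z/2}e^Ye^{Z/2}.
\label{prod}\ee

Choose $\theta\in(0,\pi)^m$ with distinct entries. Consider a sequence $t\to0^+$, with
$\psi_t\to\theta$ and $(X_t,Y_t,Z_t)\to(X,Y,Z)$. For $\Psi(\psi_t,tX_t,tY_t,tZ_t)$, the product
(\ref{prod}) is the unitary operator $ST$ times $1+t(TXT+Y+Z)+o(t)$. First order
perturbation theory \cite[Ch.~II]{Ka} gives two facts.

\begin{itemize}
\item[(P1)] The eigenvalues of $AB$ near $\sigma$ are $\sigma(1+tw+o(t))$, where $w$ runs over
the spectrum of
\be
W_\sigma:=\Big(\sum_\eps\bd X^\eps+\sum_\delta\bd Y^\delta\Big)\Big|_{V_\sigma}+Z_\sigma.
\label{W}\ee
If $w$ is simple and real, then the eigenvalue is real and its eigenline converges to that of
$W_\sigma$. Since $A^{-1}\to S$, its sign $\eps$ is then the sign of $\Gamma$ on the limiting line.
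\item[(P2)] The two eigenvalues near $e^{\pm\ri\theta_k}$ have product
$1+t\big(\sum_\eps X^\eps_{kk}+\sum_\delta Y^\delta_{kk}\big)+o(t)$.
\end{itemize}

We identify an element of $\Lambda(\xi)$ with $(X,Y,Z)$, where $Z_\sigma$ is the odd part of
$W_\sigma$. Then (\ref{W}) is the part of (\ref{lin}) that lives on $V_\sigma$.

\head{Proposition 3.1.}
\emph{The set $\Sigma(\xi,\theta)$ is non-empty if and only if $\Lambda(\xi)$ is. If
$\Lambda(\xi)$ is connected, then so is $\Sigma(\xi,\theta)$.}

\begin{proof}
Let $\fc$ be the chamber of $\xi$. By Proposition 2.3 we may take $\theta$ with distinct
entries, and we may replace $\xi$ by $t\xi$.

If $(X,Y,Z)\in\Lambda(\xi)$, then by (P1) and (P2) the pair $\Psi(\theta,tX,tY,tZ)$ has type
$\tau$ and data $t(\xi+o(1))$. It lies in $\Sigma(\fc)$ for small $t$. Hence all fibres of
$\Sigma(\fc)$ are non-empty.

Conversely, take pairs $(A_t,B_t)\in\Sigma(t\xi,\theta)$ along a sequence $t\to0^+$. Let $S_t$
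and $T_t$ be the sign matrices of $A_t$ and $B_t$. As $S_tT_t=A_tB_t+O(t)$, the eigenvalues of
$S_tT_t$ tend to $\pm1$ and $e^{\pm\ri\theta_k}$, with multiplicities $\dim V_\pm$ and one. Any
two Hermitian involutions are an orthogonal sum of blocks of size one and blocks of the form
(\ref{ST}) \cite{Ha}. A block whose angle is close to $0$ or $\pi$ is obtained from two blocks
of size one by conjugating $T$ with a small rotation. Hence, after a unitary conjugation,
\[
S_t=S,\qquad T_t=e^{-Z'_t/2}T_{\psi_t}e^{Z'_t/2},\qquad \psi_t\to\theta,\quad Z'_t\to0.
\]
The dimensions of the four spaces $V_{\eps\delta}$ are those prescribed by $\tau$, because they
are determined by $\dim V_\pm$, $\tr S_t$ and $\tr T_t$. So
$(A_t,B_t)=\Psi(\psi_t,tX_t,tY_t,Z'_t)$, where $X_t^\eps$ and $Y_t^\delta$ have spectra $a^\eps$
and $b^\delta$.

We claim that $Z'_t/t$ is bounded. Otherwise pass to a subsequence on which $s=\|Z_t'\|$
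satisfies $t/s\to0$ and $Z'_t/s\to Z$. Apply (P1) with $s$ in place of $t$. The eigenvalues
near $\sigma$ are $\sigma(1+O(t))$, so $Z$ is nilpotent. But $Z$ is anti-Hermitian of norm
one, which is a contradiction. By (P1) and (P2), every limit point of $(X_t,Y_t,Z'_t/t)$ now
belongs to $\Lambda(\xi)$. This proves the first statement.

Suppose that $\Lambda(\xi)$ is connected. Let $\mathcal U$ be a small metric neighbourhood of
$\{\theta\}\times\Lambda(\xi)$ in the space of all $(\psi,X,Y,Z)$. It is connected. By
compactness, (P1) and (P2), the map $\Psi(\psi,tX,tY,tZ)$ sends $\mathcal U$ into $\Sigma(\fc)$
for all small $t$. By the previous paragraph, for small $t$ every element of
$\Sigma(t\xi,\theta)$ is unitarily conjugate to a point of the image. So one fibre of the
trivial bundle $\Sigma(\fc)$ lies in a connected subset of $\Sigma(\fc)$. Hence the fibre is
connected.
\end{proof}

The next lemma describes operators with a given signed spectrum by holomorphic relations and
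a moment map equation. Fix $w_1>\dots>w_d$ and signs $\eps_1,\dots,\eps_d$. Let $E_k$ be a
graded space of dimension $k$ on which $\Gamma$ has eigenvalues $\eps_1,\dots,\eps_k$.
Consider even maps $\iota_k:E_k\to E_{k+1}$ and odd maps $\kappa_k:E_{k+1}\to E_k$, with
$\iota_0=\kappa_0=0$, such that for $1\le k<d$
\begin{gather}
\kappa_k\iota_k=\iota_{k-1}\kappa_{k-1},\label{rel}\\
\iota_{k-1}\iota_{k-1}^\dagger+\kappa_k\kappa_k^\dagger-\iota_k^\dagger\iota_k
-\kappa_{k-1}^\dagger\kappa_{k-1}=w_{k+1}-w_k.\label{mom}
\end{gather}

\head{Lemma 3.2.}
\emph{The operators on $E_d$ with signed spectrum $(w_k,\eps_k)$ are exactly the operators
\be
W=w_d+(\iota_{d-1}+\kappa_{d-1}^\dagger)(\iota_{d-1}^\dagger-\kappa_{d-1})
\ee
obtained from solutions of (\ref{rel}) and (\ref{mom}). The even part of $W$ is
$w_d+\iota_{d-1}\iota_{d-1}^\dagger-\kappa_{d-1}^\dagger\kappa_{d-1}$.}

\begin{proof}
Any map $x_k:E_k\to E_{k+1}$ can be written uniquely as $\iota_k+\kappa_k^\dagger$. Its adjoint
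for the forms $\Gamma$ is $x_k^\sharp=\iota_k^\dagger-\kappa_k$. Consider the chains satisfying
\be
x_k^\sharp x_k-x_{k-1}x_{k-1}^\sharp=w_k-w_{k+1},\qquad 1\le k<d,
\label{chain}\ee
and put $W_k=w_k+x_{k-1}x_{k-1}^\sharp$. Then $x_k^\sharp x_k=W_k-w_{k+1}$ and
$W_{k+1}x_k=x_kW_k$. Suppose that $W_k$ has signed spectrum $(w_j,\eps_j)_{j\le k}$. Then $x_k$
maps its eigenvectors to eigenvectors of $W_{k+1}$, and multiplies their $\Gamma$-squares by
$w_j-w_{k+1}>0$. On the $\Gamma$-orthogonal line to the image we have $W_{k+1}=w_{k+1}$, and
the sign of that line is $\eps_{k+1}$ by Sylvester's law. By induction, $W_d$ has the required
signed spectrum. Conversely, let $W$ be given. Take $\Gamma$-orthonormal bases $v_j$ of all
$E_k$, using the eigenbasis of $W$ in $E_d$. Then $x_kv_j=\sqrt{w_j-w_{k+1}}\,v_j$ is a chain
with $W_d=W$.

The even part of (\ref{chain}) is (\ref{mom}). Its odd part says that
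$M_k=\kappa_k\iota_k-\iota_{k-1}\kappa_{k-1}$ is Hermitian. So solutions of (\ref{rel}) and
(\ref{mom}) give chains, and it remains to find a chain with $W_d=W$ and all $M_k=0$. The
chains with $W_d=W$ form a closed set. Choose one that minimizes $\sum\tr\,x_k^\dagger x_k$.
If $H$ is an odd Hermitian operator on $E_k$, $k<d$, then $e^{sH}$ preserves the form $\Gamma$.
So $(x_{k-1},x_k)\mapsto(e^{sH}x_{k-1},x_ke^{-sH})$ preserves our set. Minimality implies that
the odd part of $x_k^\dagger x_k-x_{k-1}x_{k-1}^\dagger$ vanishes. This odd part is
$M_k+M_k^\dagger$. Hence $M_k=0$.
\end{proof}

We now introduce the stability problem. Let $F_k$ be the span of $e_1,\dots,e_k$. Call a map
\emph{odd} if it sends each $V_{\eps\delta}$ into $V_{-\eps,-\delta}$ and kills the other
blocks. A \emph{configuration} consists of an odd operator $N$ on $\C^l$ with
$NF_k\subset F_{k-1}$ for all $k$, and a complete flag in each of the four spaces $V_A^\eps$,
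$V_B^\delta$. The configurations form a smooth irreducible variety $\mathcal D$.

Call $U\subset\C^l$ \emph{split} if it is the sum of its intersections with the blocks. The
\emph{position} of a split $U$ is the following triple. The set $K$ consists of the $k$ at
which $\dim(U\cap F_k)$ jumps. The set $I^\eps$ consists of the $i$ such that
$U\cap V_A^\eps$ jumps at step $p^\eps+1-i$ of the flag in $V_A^\eps$. The set $J^\delta$ is
defined in the same way. Put $\Delta(U)=\Delta_{IJK}(\xi)$. A configuration is
\emph{semistable} if
\be
\Delta(U)\le0\qquad\hbox{for every split $U$ with } NU\subset U.
\ee

There are six flags here: the four given ones and the two flags $F_\bullet\cap V_\sigma$. We
call them \emph{arms}. To an arm $E_1\subset\dots\subset E_d$ we attach the numbers
$w_1>\dots>w_d$ given by the entries of $-a^\eps$, of $-b^\delta$, or by the $c_k$ with
$\eps_k\delta_k=\sigma$, respectively. Summation by parts gives
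\be
\Delta(U)=\sum_{\rm arms}\Big(\sum_{k<d}(w_k-w_{k+1})\dim(U\cap E_k)+w_d\dim(U\cap E_d)\Big)
+\sum_{k:\,\eps_k=0}c_k\dim(U\cap\C e_k).
\label{parts}\ee

We shall use King's theorem \cite[\S6]{Ki}; see \cite{Sch} for the topological part. Take a
quiver with Hermitian spaces $M_v$ at its vertices and integers $\vartheta_v$ such that
$\sum\vartheta_v\dim M_v=0$. Let $\mathcal R$ be a closed subvariety of the space of
representations that is invariant under base change. Call a representation semistable if
$\sum\vartheta_v\dim U_v\ge0$ for all its subrepresentations. Then every solution of
\be
\sum_{\phi\ {\rm into}\ v}\phi\phi^\dagger-\sum_{\phi\ {\rm out\ of}\ v}\phi^\dagger\phi=\vartheta_v
\label{King}\ee
is semistable. The set of solutions in $\mathcal R$, modulo $\prod\UN(M_v)$, is homeomorphic to
the GIT quotient of the Zariski open set $\mathcal R^{ss}$ of semistable points.

\head{Proposition 3.3.}
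\emph{Let $\xi$ be generic with integer entries. Then $\Lambda(\xi)$ is non-empty if and only
if a semistable configuration exists. In that case $\Lambda(\xi)$ is connected.}

\begin{proof}
Apply Lemma 3.2 to the six operators $-X^\eps$, $-Y^\delta$ and $W_\sigma$. For the first four
we have $\Gamma=1$ and $\kappa_k=0$. Form the quiver whose vertices are the blocks of $\C^l$
and the even and odd parts of the spaces $E_k$, $k<d$, of all six chains. Its arrows are the
components of the $\iota_k$ and $\kappa_k$. Let $\mathcal R$ be defined by the relations
(\ref{rel}).

Equations (\ref{mom}) and (\ref{lin}) together are exactly (\ref{King}). On $E_k$ we have
$\vartheta=w_{k+1}-w_k$. On a block, $-\vartheta$ is the sum of the numbers $w_d$ of the arms
whose top space contains it, plus $c_k$ if the block is a line $\C e_k$ with $\eps_k=0$. The
condition $\sum\vartheta_v\dim M_v=0$ is $\xi\in\cT_\tau$. By Lemma 3.2, $\Lambda(\xi)$ is a
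continuous image of the set of solutions of (\ref{King}) in $\mathcal R$.

In a semistable point of $\mathcal R$ all $\iota_k$ are injective. Indeed, by (\ref{rel}) the
kernels of the composite maps $E_k\to E_d$ form a subrepresentation, which is supported on
vertices with $\vartheta<0$. When the $\iota_k$ are injective, the $E_k$ are flags, and
(\ref{rel}) says that the $\kappa_k$ are the restrictions of one odd operator that strictly
lowers the flag. These points of $\mathcal R$ form a vector bundle over the variety of
injective $\iota$'s, so they form an irreducible variety. Up to base change they are the
configurations.

A subrepresentation meets the blocks in a split $N$-invariant subspace $U$. Among the
subrepresentations with a given $U$, the sum $\sum\vartheta_v\dim U_v$ is smallest for the one
formed by the spaces $U\cap E_k$. By (\ref{parts}) its value there is $-\Delta(U)$. So the two
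notions of semistability agree. The set $\mathcal R^{ss}$ is open in an irreducible variety,
hence empty or connected. King's theorem and the connectedness of the unitary groups give both
claims.
\end{proof}

Every chamber contains an integer point. So Propositions 2.3, 3.1 and 3.3 imply the following.

\head{Corollary 3.4.}
\emph{For generic $\xi$ and any $\theta\in(0,\pi)^m$, the set $\Sigma(\xi,\theta)$ is empty or
connected.}

\section{The eigenvalue inequalities}

For $I=\{i_1<\dots<i_r\}$, let $s_I$ be the Schur polynomial of the partition
$\lambda(I)=(i_r-r,\dots,i_1-1)$. Given a triple, introduce variables $x_k$, $k\in K$, and put
\be
\nu_k=\sum_{j<k,\ j\notin K}\omega_{jk}.
\ee

\head{Definition 4.1.}
The integer $\mu_\tau(I,J,K)$ is the coefficient of $\prod_{k\in K}x_k^{\nu_k}$ in
\be
\prod_{\eps=\pm}s_{I^\eps}\big(x_k:k\in K_A^\eps\big)\
\prod_{\delta=\pm}s_{J^\delta}\big(x_k:k\in K_B^\delta\big)
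\prod_{j,k\in K,\ j<k}\Big(1-\frac{x_j}{x_k}\Big)^{\omega_{jk}},
\label{mu}\ee
where the last product is expanded in powers of $x_j/x_k$.

\medskip
If all letters are $(+,+)$, then all $\omega_{jk}=1$. The bialternant formula then identifies
$\mu_\tau$ with the Littlewood--Richardson coefficient $c_{\lambda(I)\lambda(J)}^{\lambda(K)}$.

\head{Proposition 4.2.}
\emph{Let $\xi$ be generic. If a semistable configuration exists, then $\Delta_{IJK}(\xi)\le0$
for all triples with $\mu_\tau(I,J,K)\ne0$. If none exists, then $\Delta_{IJK}(\xi)>0$ for a
proper triple with $\mu_\tau(I,J,K)=1$.}

\begin{proof}
We first interpret $\mu_\tau$ as an intersection number. Write $K=\{k_1<\dots<k_r\}$. Let
$\mathcal Y$ be the variety of chains $0=U_0\subset\dots\subset U_r$ of split subspaces such
that $U_s\subset F_{k_s}$ and $U_s/U_{s-1}$ is a line belonging to the block of $e_{k_s}$. Put
$x_{k_s}=-c_1(U_s/U_{s-1})$.

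Fix $s$ and write $k=k_s$. Let $\mathcal G_s$ be the component of $F_k/U_{s-1}$ in the block of
$e_k$. Let $\mathcal Q_s$ be its component in the opposite block $V_{-\eps_k,-\delta_k}$, with
$\mathcal Q_s=0$ if $\eps_k=0$. Their ranks $g_s+1$ and $h_s$ satisfy $g_s-h_s=\nu_k$. Their
total Chern classes are
\[
c(\mathcal G_s)=\prod_{\omega_{jk}=1}(1-x_j)^{-1},\qquad
c(\mathcal Q_s)=\prod_{\omega_{jk}=-1}(1-x_j)^{-1},
\]
where $j\in K$ and $j<k$. The variety $\mathcal Y$ is the tower of the projective bundles of
lines in the $\mathcal G_s$. By the Segre class formula \cite[\S3.1]{Fu2}, integration over the
$s$-th fibre sends a polynomial $f(x_k)$ to the coefficient of $x_k^{g_s}$ in
$f(x_k)\prod_{\omega_{jk}=1}(1-x_j/x_k)$.

Let $\mathcal E$ be the bundle of odd maps $U_r\to\C^l$ that send each $U_s$ into $F_{k_s}$,
modulo those that send each $U_s$ into $U_{s-1}$. It has a filtration with quotients
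$\mathrm{Hom}(U_s/U_{s-1},\mathcal Q_s)$. The top Chern class of the $s$-th quotient is
$x_k^{h_s}\prod_{\omega_{jk}=-1}(1-x_j/x_k)^{-1}$. Integrating over the tower from the top, we get
\be
\mu_\tau(I,J,K)=\int_{\mathcal Y}c_{\rm top}(\mathcal E)\prod_\eps s_{I^\eps}\prod_\delta s_{J^\delta},
\label{int}\ee
where the Schur polynomials have the same arguments as in (\ref{mu}).

Now take a configuration. Its operator $N$ gives a section of $\mathcal E$, which vanishes where
$NU_s\subset U_{s-1}$ for all $s$. The class $s_{I^\eps}$ is the pull-back, under the map
$U_r\mapsto U_r\cap V_A^\eps$, of the class of the Schubert variety of position $I^\eps$. The
same holds for $s_{J^\delta}$. Let $\mathcal Z\subset\mathcal Y$ be the intersection of the
zero locus of the section with the preimages of these four Schubert varieties. At a point of
$\mathcal Z$, the subspace $U=U_r$ is split and $N$-invariant. It meets every member of every
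arm in at least the dimension prescribed by $(I,J,K)$. So (\ref{parts}) gives
\be
\Delta(U)\ge\Delta_{IJK}(\xi).
\label{ge}\ee
If $\mu_\tau(I,J,K)\ne0$, then $\mathcal Z\ne\emptyset$ by (\ref{int}). Applying (\ref{ge}) to a
semistable configuration proves the first statement.

Suppose that no configuration is semistable. By (\ref{parts}),
\[
\Delta(U+U')+\Delta(U\cap U')\ge\Delta(U)+\Delta(U')
\]
for split subspaces $U$ and $U'$. So for each configuration there is a largest split
$N$-invariant subspace $U^*$ on which $\Delta$ is maximal, and $\Delta(U^*)>0$. There are
finitely many triples. Hence one of them, $(I,J,K)$, is the position of $U^*$ for a Zariski
dense set $\mathcal D'\subset\mathcal D$. This triple is proper, and $\Delta_{IJK}(\xi)>0$.

For a configuration in $\mathcal D'$, a point of $\mathcal Z$ gives a maximizer $U$, by
(\ref{ge}). Then $U\subset U^*$, and the dimensions agree. So $\mathcal Z$ is the single point
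$U_s=U^*\cap F_{k_s}$.

Let $\mathcal I\subset\mathcal D\times\mathcal Y$ consist of the points where $U_r$ is
$N$-invariant and has position exactly $(I,J,K)$. It lies over the open subset of $\mathcal Y$
where $U_r$ jumps exactly at $K$. At a point of that subset, a basis of $U_r$ adapted to the
blocks and to $F_\bullet$ extends to such a basis of $\C^l$. Therefore the operators $N$ map
onto the fibre of $\mathcal E$. The conditions on the four flags define smooth subvarieties, of
codimensions $|\lambda(I^\eps)|$ and $|\lambda(J^\delta)|$. So $\mathcal I$ is smooth, and its
codimension is the degree of the integrand in (\ref{int}).

The projection $\mathcal I\to\mathcal D$ has one-point fibres over the dense set $\mathcal D'$.
Hence $\dim\mathcal I=\dim\mathcal D$, and the projection is \'etale over a dense open subset
of $\mathcal D$. For a configuration that lies both in this subset and in $\mathcal D'$, the
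intersection defining $\mathcal Z$ is transversal and consists of one point. By (\ref{int}),
$\mu_\tau(I,J,K)=1$.
\end{proof}

Let $\cC_\tau\subset\cT_\tau$ be the convex polyhedral cone defined by the orderings (\ref{ord})
and (\ref{ord2}) together with
\be
\Delta_{IJK}(\xi)\le0\qquad\hbox{for all proper triples with }\mu_\tau(I,J,K)\ne0.
\label{ineq}\ee
We can now state the main result.

\head{Theorem 4.3.}
\emph{Let $\alpha$ and $\beta$ be multisets of $n$ non-zero real numbers, and let $\gamma$ be a
multiset of $n$ non-zero complex numbers. The following are equivalent.}
\begin{itemize}
\item[(i)] \emph{There are Hermitian matrices $A$ and $B$ such that $A$, $B$ and $AB$ have
spectra $\alpha$, $\beta$ and $\gamma$.}
\item[(ii)] \emph{There is a marking of $\gamma$, of some type $\tau$, such that $\alpha$ has
$p^+$ positive elements, $\beta$ has $q^+$ positive elements, and $(a,b,c)\in\cC_\tau$.}
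\end{itemize}
\emph{If $\gamma$ has no repeated element, then the markings in (ii) are exactly the natural
markings of the pairs in (i). In (\ref{ineq}) it suffices to use the triples with $\mu_\tau=1$.}

\begin{proof}
Let $\cC'_\tau\supset\cC_\tau$ be the cone obtained by using only the triples with $\mu_\tau=1$.
For generic $\xi$, each of the conditions $\Sigma(\xi,\theta)\ne\emptyset$, $\xi\in\cC_\tau$ and
$\xi\in\cC'_\tau$ depends only on the chamber of $\xi$. At integer points they are equivalent,
by Propositions 3.1, 3.3 and 4.2. So they are equivalent for all generic $\xi$ and all
$\theta\in(0,\pi)^m$. By Proposition 2.3 they hold on at least one chamber. Hence both convex
cones have interior points in $\cT_\tau$, and each is the closure of its generic points. In
particular $\cC'_\tau=\cC_\tau$.

Assume (ii). Approximate $(\xi,\theta)$ by generic points of $\cC_\tau$ and angles in $(0,\pi)$.
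The corresponding pairs are bounded, and any limit point satisfies (i).

Assume (i). Approximate $(A,B)$ by pairs with generic data, and pass to a subsequence of constant
type $\tau$. Their natural markings converge, along a further subsequence, to a marking of
$\gamma$. Its data lie in the closed cone $\cC_\tau$.

If $\gamma$ is simple, then the signs (\ref{signs}) are preserved in both limits. This proves the
statement about natural markings.
\end{proof}

The angles $\theta$ do not enter (ii). Thus \emph{any conjugate pair of eigenvalues of $AB$ can
be rotated at will, keeping the other eigenvalues and the spectra of $A$ and $B$ fixed.} The
next consequence uses a link with hyperbolic curves, which Speyer \cite{Sp} exploited in the
positive case.

\head{Corollary 4.4.}
\emph{Theorem 4.3(i) is equivalent to the existence of real symmetric matrices $A$ and $B$ with
the same three spectra.}

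\begin{proof}
The Helton--Vinnikov theorem \cite{HV,LPR} concerns real ternary forms $P$ of degree $n$ such
that $P(1,0,0)=1$ and $P(\cdot,y,z)$ has only real roots for all real $y,z$. It states that
$P=\det(x+yA'+zB')$ for some real symmetric $A'$ and $B'$. Apply it to $P=\det(x+yA^{-1}+zB)$.
Restriction to the three coordinate lines shows that $A'^{-1}$, $B'$ and $A'^{-1}B'$ have the
spectra of $A$, $B$ and $AB$.
\end{proof}

\head{Examples 4.5.}
Take $K=\{k\}$ with $\gamma_k$ real. The triples with $\mu_\tau\ne0$ give the following
extension of Weyl's inequalities:
\be
c_k\le a_i^{\eps_k}+b_j^{\delta_k}\qquad\hbox{if}\quad i+j-2=\sum_{h<k}\omega_{hk}.
\ee
An earlier eigenvalue with the same two signs counts $+1$ on the right, and one with both signs
reversed counts $-1$.

Next let $n=3$, and let $A$ and $B$ have signature $(2,1)$. If $AB$ has a non-real pair of
eigenvalues, then its third eigenvalue $e^{c_1}$ is positive. Apart from the determinant
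identity, the only conditions are
\be
a_2^++b_2^+\le c_1\le a_1^++b_1^+.
\label{ex}\ee
For the type $((+,+),(+,-),(-,+))$, in which $c_2\ge c_3$, the conditions are (\ref{ex}) together
with $c_2\le a_1^++b_1^-$ and $c_3\ge a_1^-+b_2^+$.

\medskip
For the application we need connectedness for non-generic $a$ and $b$ as well. Call a marked
spectrum \emph{non-resonant} if its conjugate pairs are non-real and the sums $\sum_{k\in K}c_k$,
for $\emptyset\ne K\subsetneq[l]$, are pairwise distinct. Such a spectrum is simple.

\head{Proposition 4.6.}
\emph{If the marked spectrum is non-resonant, then $\Sigma(\xi,\theta)$ is connected for all
$a,b$ such that $\xi\in\cC_\tau$.}

\begin{proof}
Let $\mathcal X$ be the set of all pairs with the given marked spectrum. It is one congruence
orbit. By Theorem 4.3, the map $\pi=(a,b)$ sends $\mathcal X$ onto the convex polyhedron
$\Pi=\{(a,b)\mid(a,b,c)\in\cC_\tau\}$, and it is proper. A pair in $\mathcal X$ is reducible only
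if the eigenvectors of $AB$ fall into two mutually orthogonal groups. This is a proper analytic
condition on the orbit, and so is the presence of a multiple eigenvalue of $A$ or $B$. Away from
these conditions $\pi$ is open, by Lemma 2.2. So the pairs with generic data are dense in
$\mathcal X$. Their fibres are connected, by Corollary 3.4.

By non-resonance, two proper triples define the same hyperplane $\Delta_{IJK}=0$ in the space of
$(a,b)$ only if they are equal or complementary. Let $z$ be an interior point of $\Pi$ that lies
on exactly one such hyperplane. The reducible pairs over $z$ are the unitary conjugates of direct
sums of two smaller pairs with fixed generic data. By Corollary 3.4 they form a connected set,
possibly empty.

Suppose that $\pi^{-1}(z)$ is disconnected. By properness, the preimage of a small ball around
$z$ is a disjoint union of two open sets, both of which meet $\pi^{-1}(z)$. Each contains pairs
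with generic data. The preimage of each open half-ball is connected. So each of the two sets
lies over one closed half-ball, and $\pi$ is not open at any point of $\pi^{-1}(z)$. Then all
pairs over $z$ are reducible, and the fibre is connected after all.

Finally, let $z\in\Pi$ be arbitrary, and let $D$ be an open ball around it. The interior points
of $\Pi$ in $D$ that lie on at most one hyperplane form a connected set. Its preimage is
connected, and dense in $\pi^{-1}(D)$. So the closures of the sets $\pi^{-1}(D)$ are compact and
connected. As $D$ shrinks they decrease to $\pi^{-1}(z)$, which is therefore connected.
\end{proof}

\section{Symplectic leaves and action polyhedra}

We recall the second bracket of \cite[Proposition 3.1]{F2}. Put $\langle X,Y\rangle=\Im\tr(XY)$
and $\fu=\fu(n)$. Decompose $\mathfrak{gl}(n,\C)=\fu\oplus\fb$, where $\fb$ consists of the upper
triangular matrices with real diagonal. For $F\in C^\infty(\fM)$, the derivatives
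$D_1F,D_1'F\in\fb$ and $d_2F\in\fu$ are defined by
\[
\langle D_1F,X\rangle+\langle D_1'F,X'\rangle+\langle d_2F,Y\rangle
=\frac{d}{dt}\Big|_{t=0}F(e^{tX}ge^{tX'},L+tY),
\]
for $X,X'\in\fu$ and $Y\in\fH(n)$. Then
\begin{multline}
\{F,H\}_2=\langle D_1F,Ld_2H\rangle-\langle D_1H,Ld_2F\rangle\\
+2\langle Ld_2F,(Ld_2H)_{\fu}\rangle-\tfrac12\langle D_1'F,g^{-1}(D_1H)g\rangle.
\label{PB}\end{multline}
The conjugation invariant functions are closed under this bracket \cite[Lemma 4.1]{F2}. We make
no regularity assumption on $g$.

Let $\eta_F$ be the Hermitian matrix with $\fb$-component $D_1F$, and put
$\eta_F'=g^{-1}\eta_Fg$. Write $Ld_2F=u_F+s_F$, with $u_F$ anti-Hermitian and
$s_F=\frac12[L,d_2F]$ Hermitian. For invariant $F$ we have $\eta_F'=\eta_F+2s_F$. Finally, put
$L'=g^{-1}Lg$.

\head{Lemma 5.1.}
\emph{For invariant $H$, the derivation $\{\,\cdot\,,H\}_2$ of the invariant functions is given by
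the vector field
\be
\dot g=gu_H,\qquad \dot L=-\tfrac12(\eta_HL+L\eta_H).
\label{vf}\ee
Along it, $\dot L=M^\dagger L+LM$ and $\dot L'=M^\dagger L'+L'M$, where $M=u_H-\frac12\eta_H'$.}

\begin{proof}
For Hermitian $\eta$ put $\rho\eta=\eta_{\fu}$. The subspaces $\fu$, $\fb$ and $\fH(n)$ are
isotropic, so $\langle\eta,\rho\tilde\eta\rangle=-\langle\tilde\eta,\rho\eta\rangle$. We have
$(Ld_2H)_{\fu}=u_H+\rho s_H$ and $D_1H=\eta_H-\rho\eta_H$. Hence (\ref{PB}) equals
\[
\langle\eta_F+2s_F,u_H+\rho s_H\rangle-\langle\eta_H,u_F+\rho s_F\rangle
-\tfrac12\langle\eta_F',\rho\eta_H'\rangle+\tfrac12\langle\eta_F,\rho\eta_H\rangle.
\]
After substituting $\eta'=\eta+2s$, all terms that contain $\rho$ cancel. What remains is
$\langle\eta_F',u_H\rangle-\langle\eta_H,u_F\rangle$, which is the derivative of $F$ along
(\ref{vf}). The formula for $\dot L'$ follows directly from (\ref{vf}). The formula for $\dot L$
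follows from $M=(d_2H)L-\frac12\eta_H$.
\end{proof}

Thus the two forms $L$ and $L'$ move by a common congruence. For invertible $L$ with
$L^{-1}L'$ of simple spectrum, the marked spectrum of the pair $(L^{-1},L')$ is therefore a
Casimir of the reduced bracket. Its product is $1$, and its type satisfies $p^\eps=q^\eps$.

Fix a non-resonant marked spectrum $\gamma$ with these two properties. Let
$\mathcal S_\gamma\subset\fM/\UN(n)$ be the corresponding level set. Write the eigenvalues of $L$
as $\eps\exp(y_i^\eps)$, with $y_1^\eps\ge\dots\ge y^\eps_{p^\eps}$. Let $P_\gamma$ be the convex
polyhedron of all such ordered $y\in\R^n$ that satisfy
\be
\sum_{k\in K}c_k\ \le\ \sum_{\eps=\pm}\Big(\sum_{j\in J^\eps}y_j^\eps
-\sum_{i\in I^\eps}y^\eps_{p^\eps+1-i}\Big)
\qquad\hbox{whenever }\mu_\tau(I,J,K)\ne0.
\ee

\head{Theorem 5.2.}
\emph{The set $\mathcal S_\gamma$ is non-empty if and only if $P_\gamma$ is. In that case it lies
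in the smooth part of $\fM/\UN(n)$ and is a single symplectic leaf of the reduced second bracket,
of dimension $n^2-n+2$. The map $y:\mathcal S_\gamma\to\R^n$ is proper, has connected fibres, and
has image $P_\gamma$. Where $L$ has simple spectrum, the $y_i^\eps$ generate commuting
$2\pi$-periodic flows. These leaves fill a dense open subset of $\fM/\UN(n)$.}

\begin{proof}
Consider the map $(g,L)\mapsto(L^{-1},L')$. Its image consists of the pairs $(A,B)$ for which
$A^{-1}$ and $B$ have the same spectrum. Its fibres are cosets of centralizers of Hermitian
matrices in $\UN(n)$, so they are compact and connected. By Theorem 4.3, the image of $y$ is
$P_\gamma$. By Proposition 4.6 the fibres of $y$ are connected. The map $y$ is proper and
$P_\gamma$ is convex, so $\mathcal S_\gamma$ is connected.

Put $C=L^{-1}L'$. A proper non-zero subspace invariant under $g$ and $L$ would give
$\sum_Kc_k=0$ for some $\emptyset\ne K\subsetneq[l]$. The sum over the complement of $K$ would
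vanish as well, contrary to non-resonance. So only scalars commute with both $g$ and $L$. Hence
the quotient is smooth along $\mathcal S_\gamma$, of dimension $n^2+1$.

The functions $\tr\,C^j$, $1\le j<n$, are independent at every point where $C$ has simple spectrum
and only scalars commute with $g$ and $L$. Indeed, a dependence gives a non-scalar polynomial
$f(C)$ such that $\tr(f(C)C^{-1}\dot C)=0$ for all real variations, and hence for all complex ones.
The variations $\dot g=gX$ show that $f(C)$ commutes with $L$. The variations $\dot L=LX$ then
show that it commutes with $g$. So $\mathcal S_\gamma$ is a submanifold of codimension $n-1$. The
points just described are dense in $\fM$: to see that $C$ can have simple spectrum, take a cyclic
permutation matrix $g$ and a generic diagonal $L$. This also proves the last assertion.

By Lemma 5.1, the Hamiltonian vector fields are tangent to $\mathcal S_\gamma$. To show that they
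span its tangent spaces, we bound the kernel of the Poisson tensor. Suppose that at some point
(\ref{vf}) equals $([\zeta,g],[\zeta,L])$, with $\zeta\in\fu$. Then $u_H=g^{-1}\zeta g-\zeta$, and so
\[
Q:=M+\zeta=g^{-1}\big(\zeta-\tfrac12\eta_H\big)g .
\]
Hence $Q$ determines $\zeta$ and $\eta_H$. It then determines $u_H$ and $s_H$, and therefore $dH$.
By Lemma 5.1, $Q^\dagger L+LQ=Q^\dagger L'+L'Q=0$. The solutions of these equations form a real
form of the commutant of $C$, which has dimension $n$. Since $\zeta$ can be shifted by an imaginary
scalar, the kernel has dimension at most $n-1$. So the connected manifold $\mathcal S_\gamma$ is a
symplectic leaf.

Finally, for $H=y_i^\eps$ we have $\eta_H=0$ and $u_H=\ri\,\mathsf p$, where $\mathsf p$ is the
corresponding spectral projection of $L$. The flow is $(g,L)\mapsto(ge^{\ri t\mathsf p},L)$.
\end{proof}

For example, let $n=2$ and let $L$ be indefinite. If $\gamma$ is non-real, then $P_\gamma$ is the
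whole plane. If $\gamma$ is negative, then $P_\gamma$ is one of the two half-planes
$\pm(y_1^+-y_1^-)\ge c_1$, according to the marking. If $\gamma$ is positive, then $P_\gamma$ is
empty. None of these three behaviours occurs for positive $L$, where $\gamma$ is always positive
and $P_\gamma$ is the half-plane $y_1^+-y_2^+\ge c_1$.

\section{Discussion}

Theorem 4.3 answers the eigenvalue problem for products of invertible Hermitian matrices in all
signatures, including repeated eigenvalues. Theorem 5.2 turns it into a global description of the
generic leaves of the second Hamiltonian structure of the spin Ruijsenaars--Sutherland hierarchy.

Several questions are not settled here. The list (\ref{ineq}) is sufficient but in general not
minimal, even if one keeps only the triples with $\mu_\tau=1$. We do not know whether the relevant
triples obey a recursion like Horn's, or whether there is a hive model as in \cite{KT}. We have not
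written down inequalities for singular $A$ or $B$. On the Poisson side, Lemma 5.1 holds on all of
$\fM$, but we have not classified the leaves with resonant $\gamma$ or with $\det L=0$.

The linear problem (\ref{lin}) involves the projection of elliptic orbits of indefinite unitary
groups to a maximal compact subalgebra, with an arbitrary pattern of signs. Such projections are
the classical counterpart of Blattner's formula for the discrete series \cite{DHV}. This suggests
that the leaves $\mathcal S_\gamma$ are isomorphic to spin Sutherland models with non-compact spin
variables, and that their quantization is governed by those multiplicities. It would be interesting
to prove this, and to extend Theorem 4.3 to pairs of real forms of other complex reductive groups.

\end{document}
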